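\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage, amssymb, mathtools}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\hatg}{\hat{\cg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indep}{\mathrel{\text{$\perp\mkern-10mu\perp$}}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\tr}{tr}

\title{Conditional Independence in Stationary Diffusions:\\
A Short Proof via Two Time Scales}
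\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boege, Drton, Hollering, Lumpp, Misra and Schkoda showed that separation in the
trek graph describes exactly which conditional independencies a sparse drift
forces on the stationary distribution of a diffusion. We give a short,
self-contained proof of their theorem. The main task is to find a
counterexample whenever separation fails. One explicit linear drift does this
for every directed graph, cyclic or not: it slows down the nodes of a shortest
connecting path. Three elementary bounds on the solution of the Lyapunov
equation then reduce the relevant minor of the covariance matrix to a triangular
determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\rr^n\to\rr^n$ be Lipschitz-continuous, let $D$ be an invertible diagonal
$n\times n$ matrix, and let $\mathbb{W}$ be a standard Brownian motion in
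$\rr^n$. We are concerned with the It\^o equation
\begin{equation}\label{eq:sde}
  \mathrm{d}\mathbb{X}(t)=f(\mathbb{X}(t))\dd t+D\dd\mathbb{W}(t),
\end{equation}
which has \emph{drift} $f$ and \emph{diffusion matrix} $C=DD^T$. A distribution
is \emph{stationary} if the solution started from it, independently of
$\mathbb{W}$, has this distribution at all times. The question is which
conditional independencies $X_I\indep X_J\mid X_K$ a stationary random vector
$X$ must satisfy when each $f_v$ involves only some of the coordinates.

Our setting is that of Boege et al.~\cite{BDH}. The \emph{Lyapunov condition}
asks for a non-negative $U\in C^2(\rr^n)$ with $U(x)\to\infty$ as
$\|x\|\to\infty$ and $\limsup_{\|x\|\to\infty}\mathcal{L}U(x)<0$, where
$\mathcal{L}=\sum_v(\frac12c_{vv}\partial_v^2+f_v\partial_v)$. Under this
condition, \eqref{eq:sde} has exactly one stationary distribution
\cite{HJLY}, denoted by $P_{f,C}$. Sparsity is recorded in a directed graph
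$\cg=(V,E)$ on $V=\{1,\dots,n\}$ that contains all self-loops and may contain
other cycles.

\begin{definition}
A Lipschitz-continuous drift $f$ is \emph{$\cg$-compatible} if it meets the
Lyapunov condition and each $f_v$ is a function of the coordinates $x_w$ with
$w\to v\in E$ alone.
\end{definition}

The local integrability that is also required in \cite{BDH} is automatic for
continuous $f$. Let $\An(v)$ be the set of \emph{ancestors} of $v$, which are the
nodes with a directed path to $v$, including $v$ itself. The \emph{trek graph}
$\hatg$ has node set $V$, and two distinct nodes are adjacent in it when they
have a common ancestor. The purpose of this paper is to give a short proof of the
following result.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{BDH}}]\label{thm:main}
For any directed graph $\cg$ and disjoint sets $I,J,K\subseteq V$, the following
are equivalent:
\begin{enumerate}
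\item[(i)] Every path from $I$ to $J$ in $\hatg$ meets
  $V\setminus(I\cup J\cup K)$.
\item[(ii)] We have $X_I\indep X_J\mid X_K$ whenever $X\sim P_{f,C}$ with $C$
  diagonal and positive definite and $f$ a $\cg$-compatible drift.
\end{enumerate}
Moreover, if \textup{(i)} fails, then \textup{(ii)} already fails for a linear
drift and $C=2I_n$.
\end{theorem}

\begin{example}\label{ex:chain}
The trek graph of the chain $1\to2\to3$ is complete. Hence $X_1\indep X_3\mid X_2$
must fail for some drift, although all influence of node $1$ on node $3$ passes
through node $2$. To see why, let nodes $1$ and $3$ evolve slowly and node $2$
quickly. Then $X_3$ accumulates the long history of node $2$, which reflects
$X_1$. The present value $X_2$ is mostly recent noise, so conditioning on it
changes little.
\end{example}

The difficult implication is (ii)$\Rightarrow$(i), and we prove it by applying
the idea of Example~\ref{ex:chain} to an arbitrary graph. The slow nodes are
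those on a shortest path in $\hatg$ that violates (i). All other nodes are fast.

\begin{remark}[Relation to the original proof]
The only earlier proof known to us is that of \cite{BDH}. Its counterexamples
start from a trek rule for drift matrices with constant diagonal, which is
generalized in \cite{Hansen}. The proof then computes extreme terms of
determinants on a single trek, shortens treks by a perfect correlation limit,
glues treks into zig-zag graphs, and resolves the possible intersections of treks.
None of these steps is needed here.

We do take three ideas from \cite{BDH}. The first is to obtain marginal
independence by showing that a product of marginals is stationary. The second is
to read the Lyapunov equation entry by entry as a recursion along treks. The
third is the use of extreme rates. In \cite[Lemma~4.7]{BDH}, a node
\emph{outside} the conditioning set is made so fast that it copies its parent.
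Here, a difference in speed makes nodes \emph{inside} the conditioning set
uninformative.
\end{remark}

\begin{remark}[Other related work]
Separating time scales is a classical technique \cite{PS}. Graphical models
given by linear drifts were introduced in \cite{Fitch,VH}, and \cite{VH} observed
their marginal independencies. Condition (i) is the separation in the global
Markov property for bidirected graphs \cite{DR}. The triangular determinant in our
last step is the one-path case of the path expansions familiar from Gaussian
graphical models \cite{JW}. For processes in discrete time, the corresponding
separation criterion and its completeness are studied in \cite{NR,Drazkowski};
see also \cite[\S3.3]{Recke}.
\end{remark}

Section~\ref{sec:marginal} proves (i)$\Rightarrow$(ii), using Girsanov's theorem.
Section~\ref{sec:linear} collects textbook facts on linear drifts and Gaussian
vectors, and Section~\ref{sec:dependence} constructs the counterexamples. No
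result of \cite{BDH} is used.

\section{Marginal Independence and Its Consequences}\label{sec:marginal}

In this section, $X\sim P_{f,C}$ for a $\cg$-compatible drift $f$ and a diagonal
positive definite $C$. We first fix some graphical terms.

\subsection{Graphs and Treks}

Put $\pa(v)=\{w\neq v: w\to v\in E\}$ and $\An(I)=\bigcup_{v\in I}\An(v)$. A set
$H$ is \emph{ancestral} if $\An(H)=H$. A \emph{trek} of length $\ell\ge0$ between
$u$ and $v$ is a sequence of nodes
\[
  u=v_0\leftarrow\dots\leftarrow v_p\to\dots\to v_\ell=v,\qquad 0\le p\le\ell,
\]
in which the arrows are edges of $\cg$ other than self-loops. Its \emph{inner
nodes} are $v_1,\dots,v_{\ell-1}$. Two distinct nodes are adjacent in $\hatg$ if
and only if there is a trek between them. Every segment of a trek is a trek, so
any two distinct nodes on a trek are adjacent in $\hatg$.

\subsection{Marginal Independence}

\begin{theorem}\label{thm:marginal}
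If $\An(I)\cap\An(J)=\emptyset$, then $X_I\indep X_J$.
\end{theorem}

The proof rests on a well-known uniqueness statement. It needs no Lyapunov
function and can therefore be applied to subsystems of \eqref{eq:sde}.

\begin{lemma}\label{lem:unique}
An equation of the form \eqref{eq:sde}, with Lipschitz-continuous $f$ and
invertible $D$, has at most one stationary distribution.
\end{lemma}

\begin{proof}
Since $f$ has at most linear growth, Girsanov's theorem shows that the solution
started at $x$ and the process $x+D\mathbb{W}$ have equivalent laws on the time
interval $[0,1]$; see \cite[Corollary~3.5.16 and Proposition~5.3.6]{KS}. So the
time-one transition probability $Q(x,\cdot)$ is equivalent to Lebesgue measure for
every $x$.

Suppose that $\mu\ne\nu$ are stationary, and let $\mu-\nu=\alpha-\beta$ be the
Jordan decomposition. Both $\alpha$ and $\beta$ are non-zero, so $\alpha Q$ and
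$\beta Q$ have densities $p$ and $q$ that are positive almost everywhere. As
$\mu-\nu=\alpha Q-\beta Q$, the total variation norm satisfies
\[
  \|\mu-\nu\|=\int|p-q|<\int(p+q)=\|\alpha\|+\|\beta\|=\|\mu-\nu\|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginal}]
Let $H$ be ancestral. Because $f$ is $\cg$-compatible and $D$ is diagonal, the
coordinates in $H$ solve a closed equation
\begin{equation}\label{eq:sub}
  \mathrm{d}\mathbb{X}_H(t)=f_H(\mathbb{X}_H(t))\dd t+D_{H,H}\dd\mathbb{W}_H(t),
\end{equation}
and the law $\pi_H$ of $X_H$ is stationary for this equation.

The sets $A=\An(I)$ and $B=\An(J)$ are ancestral and disjoint. For $H=A\cup B$,
the system \eqref{eq:sub} thus consists of the equations for $A$ and for $B$, which
are uncoupled and driven by independent Brownian motions. Started from independent
initial values with laws $\pi_A$ and $\pi_B$, their solutions remain independent
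and keep these laws. Hence $\pi_A\otimes\pi_B$ is stationary too, and
$\pi_{A\cup B}=\pi_A\otimes\pi_B$ by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{From Marginal to Conditional Independence}

\begin{theorem}\label{thm:sound}
Condition \textup{(i)} of Theorem~\ref{thm:main} implies
$X_I\indep X_J\mid X_K$.
\end{theorem}

\begin{proof}
In the subgraph of $\hatg$ induced by $I\cup J\cup K$, let $I'$ be the union of
the connected components that meet $I$, and let $J'$ be the set of remaining
nodes. By (i), $J\subseteq J'$. No edge of $\hatg$ joins $I'$ to $J'$, so
Theorem~\ref{thm:marginal} gives
$(X_I,X_{K\cap I'})\indep(X_J,X_{K\cap J'})$. Conditioning each of two independent
vectors on some of its own coordinates leaves them independent.
\end{proof}

\section{Linear Drifts and Gaussian Distributions}\label{sec:linear}

\subsection{The Lyapunov Equation}

Let $\rr^E$ be the space of $n\times n$ matrices $M=(m_{uv})$ with $m_{uv}=0$
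unless $v\to u\in E$. Suppose that $M\in\rr^E$ is \emph{stable}, meaning that all
its eigenvalues have negative real part. Then \eqref{eq:sde} with $f(x)=Mx$ has
the stationary distribution $\mathcal{N}(0,\Sigma)$, where the positive definite
matrix
\begin{equation}\label{eq:integral}
  \Sigma=(\sigma_{uv})=\int_0^\infty e^{tM}Ce^{tM^T}\dd t
\end{equation}
is the unique solution of the \emph{Lyapunov equation}
\begin{equation}\label{eq:lyapunov}
  M\Sigma+\Sigma M^T+C=0;
\end{equation}
see \cite[\S3.7]{Pavliotis} or \cite[\S1]{Hansen}. This drift is $\cg$-compatible,
since \eqref{eq:lyapunov} shows that $U(x)=x^T\Sigma^{-1}x$ satisfies
$\mathcal{L}U(x)=\tr(C\Sigma^{-1})-x^T\Sigma^{-1}C\Sigma^{-1}x\to-\infty$. The
distributions obtained in this way, for fixed $C$, form the \emph{Lyapunov model}
of $\cg$.

\subsection{Gaussian Conditional Independence}

We write $\Sigma_{A,B}$ for the submatrix with rows $A$ and columns $B$, and we
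abbreviate $\Sigma_A=\Sigma_{A,A}$ and $iK=\{i\}\cup K$. For
$X\sim\mathcal{N}(0,\Sigma)$ with $\Sigma$ positive definite, and for distinct
$i,j\notin K$,
\begin{equation}\label{eq:minor}
  X_i\indep X_j\mid X_K\quad\Longleftrightarrow\quad\det\Sigma_{iK,jK}=0;
\end{equation}
see \cite[\S4.1]{Sullivant}.

\section{Conditional Dependence in Lyapunov Models}\label{sec:dependence}

From now on $C=2I_n$. The remaining part of Theorem~\ref{thm:main} comes down to
the following statement.

\begin{theorem}\label{thm:complete}
Let $i,j\notin K$ be distinct nodes that are joined in $\hatg$ by a path with all
inner nodes in $K$. Then there is a stable $M\in\rr^E$ for which the solution of
\eqref{eq:lyapunov} has $\det\Sigma_{iK,jK}\neq0$.
\end{theorem}

\subsection{Idea of the Proof}

We let the nodes of a shortest such path relax at a small rate $\eps$, and all
other nodes at rate $1$. The covariance matrix of the path is then tridiagonal,
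with non-zero entries of order $1/\eps$. Every covariance that involves a node
off the path stays bounded. Conditioning on those nodes is therefore negligible,
and the minor is governed by the product of the covariances along the path.

\subsection{Slow and Fast Nodes}

Fix a set $S\subseteq V$ of \emph{slow} nodes and a number $\eps\in(0,1]$. Put
$a=1/(4n)$, and define rates $r_v$ and a matrix $M\in\rr^E$ by
\begin{equation}\label{eq:M}
  r_v=\begin{cases}\eps&\text{if }v\in S,\\ 1&\text{if }v\notin S,\end{cases}
  \qquad\qquad
  m_{uv}=\begin{cases}-r_v&\text{if }u=v,\\ a\,r_v&\text{if }v\in\pa(u),\\
  0&\text{otherwise.}\end{cases}
\end{equation}
The off-diagonal entries of column $v$ sum to at most $r_v/4$, so $M$ is stable by
Gershgorin's theorem. Let $\Sigma$ solve \eqref{eq:lyapunov}, and set
$y_{uv}=(r_u+r_v)\sigma_{uv}$. The $(u,v)$ entry of \eqref{eq:lyapunov} reads
\begin{equation}\label{eq:y}
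  y_{uv}=2\delta_{uv}
  +a\sum_{w\in\pa(u)}\frac{r_w}{r_w+r_v}\,y_{wv}
  +a\sum_{w\in\pa(v)}\frac{r_w}{r_w+r_u}\,y_{uw},
\end{equation}
where $\delta_{uv}$ is the Kronecker symbol.

\begin{proposition}\label{prop:bounds}
The following bounds hold for every $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] $0\le y_{uv}\le4$ for all $u,v\in V$.
\item[(b)] $y_{uv}\ge2(a/2)^\ell$ if some trek of length $\ell$ between $u$ and
  $v$ has no inner node in $S$.
\item[(c)] All eigenvalues of $\Sigma$ are at least $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The entries of $M+I_n$ are non-negative. Hence so are those of
$e^{tM}=e^{-t}e^{t(M+I_n)}$ and, by \eqref{eq:integral}, those of $\Sigma$. If $y$
is the largest of the $y_{uv}$, then \eqref{eq:y} gives $y\le2+2nay=2+y/2$.

(b) We use induction on $\ell$. All terms in \eqref{eq:y} are non-negative, so
$y_{uu}\ge2$, which is the case $\ell=0$. For $\ell\ge1$ we may assume, by
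symmetry, that the trek begins with $u\leftarrow w$. Either $w$ is an inner node
and $r_w=1$, or $w=v$. In both cases $r_w\ge r_v$, so \eqref{eq:y} gives
$y_{uv}\ge(a/2)\,y_{wv}$. Now apply the induction hypothesis to the rest of the
trek, from $w$ to $v$.

(c) If $\Sigma x=\lambda x$ with $\|x\|=1$, then \eqref{eq:lyapunov} gives
$\lambda\,x^TMx=-1$. The spectral norm of $M$ is at most $1+na\le2$, and
$\lambda>0$. Thus $\lambda\ge1/2$.
\end{proof}

\begin{example}
Take the chain of Example~\ref{ex:chain} with $S=\{1,3\}$. Solving \eqref{eq:y}
yields
\[
  \sigma_{13}\sigma_{22}-\sigma_{12}\sigma_{23}
  =\frac{a^2(1-\eps)}{2\eps(1+\eps)^2}-\frac{a^4\eps}{2(1+\eps)^3}.
\]
For equal rates, $\eps=1$, the term of order $a^2$ vanishes. This is the
cancellation that has to be tracked in \cite[Lemma~A.5]{BDH}. As $\eps\to0$, the
same term dominates and tends to infinity.
\end{example}

\subsection{Conditional Dependence along a Shortest Path}

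\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Among the paths from $i$ to $j$ in $\hatg$ with all inner nodes in $K$, choose a
shortest one, $i=k_0,k_1,\dots,k_s=j$. It has no chords, that is, $k_p$ and $k_q$
are not adjacent when $|p-q|\ge2$. Define $M$ by \eqref{eq:M} with
$S=\{k_0,\dots,k_s\}$, and let $\eps\to0$. The constants in $O(\cdot)$ will depend
only on $n$.

\smallskip
\emph{The slow nodes.}
For $u,v\in S$ we have $\eps\sigma_{uv}=y_{uv}/2$, which lies in $[0,2]$ by
Proposition~\ref{prop:bounds}(a). For $1\le q\le s$, take a shortest trek between
$k_{q-1}$ and $k_q$, and let $\ell_q$ be its length. By minimality, neither endpoint
recurs as an inner node. No other node of $S$ lies on the trek, because it would be
adjacent to both $k_{q-1}$ and $k_q$ and so create a chord.
Proposition~\ref{prop:bounds}(b) now gives
$\eps\sigma_{k_{q-1}k_q}\ge(a/2)^{\ell_q}$.

By Theorem~\ref{thm:marginal}, $\sigma_{k_pk_q}=0$ for $|p-q|\ge2$. The submatrix
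$\Sigma_{S\setminus j,S\setminus i}$, with rows $k_0,\dots,k_{s-1}$ and columns
$k_1,\dots,k_s$, is therefore lower triangular, and
\begin{equation}\label{eq:triangular}
  \det\bigl(\eps\Sigma_{S\setminus j,S\setminus i}\bigr)
  =\prod_{q=1}^s\eps\sigma_{k_{q-1}k_q}\ \ge\ (a/2)^{\ell_1+\dots+\ell_s}.
\end{equation}
This lower bound is positive and does not depend on $\eps$.

\smallskip
\emph{The fast nodes.}
Let $F=K\setminus S$, and consider the conditional covariance matrix of $X_S$ given
$X_F$,
\[
  \Gamma=\Sigma_S-\Sigma_{S,F}\Sigma_F^{-1}\Sigma_{F,S},
\]
with $\Gamma=\Sigma_S$ if $F$ is empty. Nodes in $F$ have rate $1$, so the entries
of $\Sigma_{S,F}$ lie in $[0,4]$ by Proposition~\ref{prop:bounds}(a). By
Proposition~\ref{prop:bounds}(c), the principal submatrix $\Sigma_F$ satisfies
$\|\Sigma_F^{-1}\|\le2$. Hence $\eps\Gamma=\eps\Sigma_S+O(\eps)$. Since the entries
of $\eps\Sigma_S$ are bounded, it follows that
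\[
  \det\bigl(\eps\Gamma_{S\setminus j,S\setminus i}\bigr)
  =\det\bigl(\eps\Sigma_{S\setminus j,S\setminus i}\bigr)+O(\eps),
\]
which is positive for small $\eps$ by \eqref{eq:triangular}. Finally,
$iK=(S\setminus j)\cup F$ and $jK=(S\setminus i)\cup F$, so Schur's determinant
formula gives
\[
  \det\Sigma_{iK,jK}
  =\pm\det\Sigma_F\cdot\det\Gamma_{S\setminus j,S\setminus i}\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:sound} is the implication (i)$\Rightarrow$(ii). If (i) fails, take
a shortest path in $\hatg$ from $I$ to $J$ that stays in $I\cup J\cup K$. It joins
some $i\in I$ to some $j\in J$, and its inner nodes lie in $K$.
Theorem~\ref{thm:complete} and \eqref{eq:minor} provide a $\cg$-compatible linear
drift for which, with $C=2I_n$, the relation $X_i\indep X_j\mid X_K$ fails. Then
$X_I\indep X_J\mid X_K$ fails as well.
\end{proof}

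\end{document}
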